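# Seriation with Multiplicities Has No Constant-Factor Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\ell_p$-*fitting problem* of seriation asks for a Robinson dissimilarity that is closest, in the $\ell_p$-norm, to a given dissimilarity. A constant-factor approximation is known for $p=\infty$, and approximability for finite $p$ was left open. We consider the problem on points with *multiplicities*, where identical objects are listed once together with their number. We prove that, for every rational $p\ge 1$, this problem is NP-hard to approximate within any constant factor. This holds already for metrics arbitrarily close to an ultrametric, and it extends to pyramids and to circular seriation. For unit multiplicities we prove two weaker statements: there is no polynomial-time approximation scheme unless P = NP, and the Sherali–Adams relaxation has an unbounded integrality gap at every constant level. The existence of a constant-factor approximation for unit multiplicities is not settled here.

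## 1. Introduction

Seriation looks for a linear arrangement of objects in which similar objects are close together. In the model of Robinson [15], the dissimilarities should never decrease when one moves away from an object along the arrangement. Whether a matrix admits such an arrangement can be decided in optimal quadratic time [3, 14]. Measured matrices rarely pass this test, so in practice one wants a Robinson matrix close to the data, for instance in the sense of least squares or least absolute deviations. Carmona, Chepoi, Naves, and Préa [3] record the approximability of this problem in the $\ell_p$-norms, $1\le p<\infty$, as an open question.

Data are often given by a list of distinct types together with the number $w(x)$ of objects of each type $x$. The error on a pair $x,y$ then counts $w(x)w(y)$ times. Multiplicities have no effect on recognition or on fitting in the maximum norm. In this paper, we show that they rule out every constant factor in every other $\ell_p$-norm with rational $p$ (Theorem 4.1). Thus, unless P = NP, the constant-factor approximation known for $p=\infty$ has no analogue for these values of $p$.

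The multiplicities in our reduction are written in binary and are exponentially large. The theorem therefore does not exclude a constant factor for unit multiplicities. For that case we exclude approximation schemes (Theorem 5.2) and constant factors certified by local linear relaxations (Theorem 5.1).

### 1.1. Related work

The NP-hardness of fitting by Robinson dissimilarities goes back to Křivánek [12] and to Barthélemy and Brucker [2]; the latter paper also treats pyramids and their circular versions. For $p=\infty$, Chepoi, Fichet, and Seston [5] proved NP-hardness, and Chepoi and Seston [6] gave a factor 16 algorithm. Ghandehari and Janssen [9] bounded the $\ell_1$-error for a fixed order in terms of an efficiently computable parameter. We know of no earlier result that excludes all constant factors for any value of $p$.

The closest well-understood problem is fitting by ultrametrics, which form a subclass of the Robinson dissimilarities. For unit multiplicities and $p=1$, Cohen-Addad, Das, Kipouridis, Parotsidis, and Thorup [7] obtained a constant factor by rounding a linear program. Theorem 5.1 is an obstacle to carrying this method over to seriation.

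Our construction starts from a fact established in [3, Section 6.3]. Once the points are sorted by proximity to a fixed point, a compatible order is determined by sending each point to the left or to the right, and some of these choices are free. In an exact Robinson space the free choices are independent. We show that a small perturbation can couple them according to an arbitrary graph, so that the best choice solves Min-UnCut on that graph. The hardness of Min-UnCut within every constant factor is a recent theorem of OpenAI [13], which we use as a black box. We also use the integrality gaps of Charikar, Makarychev, and Makarychev [4].

### 1.2. Paper's organization

Section 2 contains the definitions and the results on cuts that we need. In Section 3, we associate a dissimilarity space with a graph and express its fitting error in terms of the cuts of the graph. Section 4 derives the inapproximability results. Unit multiplicities are treated in Section 5.

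## 2. Preliminaries

Throughout the paper, $p\ge 1$ is a fixed rational number.

### 2.1. Robinson dissimilarities

A *dissimilarity* on a finite set $X$ is a symmetric map $d:X^2\to\mathbb R_{\ge0}$ that vanishes on the diagonal. A total order $<$ on $X$ is *compatible* with $d$ if
$$x<y<z\quad\Longrightarrow\quad d(x,z)\ge\max\{d(x,y),d(y,z)\}.$$
Equivalently, for each $x$, the values $d(x,\cdot)$ are nondecreasing when one moves away from $x$ in either direction. A dissimilarity is *Robinson* if it has a compatible order, and *strictly Robinson* if for some order all the inequalities above are strict. A compatible order of a Robinson dissimilarity can be computed in polynomial time [3, 14].

### 2.2. Fitting with multiplicities

**Definition 2.1 (Fitting problem).** An instance consists of a dissimilarity $d$ on $X$ and positive integers $w(x)$, $x\in X$, all written in binary. The *cost* of a dissimilarity $r$ on $X$ is
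$$\operatorname{cost}(r)=\sum_{\{x,y\}\subseteq X}w(x)\,w(y)\,|d(x,y)-r(x,y)|^p .$$
Let $\operatorname{opt}(X,d,w)$ be the minimum cost of a Robinson dissimilarity. An $\alpha$-*approximation* is a Robinson dissimilarity $r$ with $\operatorname{cost}(r)^{1/p}\le\alpha\cdot\operatorname{opt}(X,d,w)^{1/p}$.

The next lemma shows that this is the usual fitting problem with repeated objects written only once. The *expansion* $(X^w,d^w)$ has $w(x)$ copies of each point $x$. Two copies of the same point are at distance $0$, and copies of distinct points $x,y$ are at distance $d(x,y)$.

**Lemma 2.2.** $\operatorname{opt}(X^w,d^w,1)=\operatorname{opt}(X,d,w)$.

*Proof.* Let $r$ be Robinson on $X$. In a compatible order, replace each point by its copies, listed consecutively. The resulting order is compatible with the expansion of $r$, which has the same cost as $r$.

Conversely, let $r'$ be Robinson on $X^w$. Choose one copy of each point, uniformly and independently. The restriction of $r'$ to the chosen copies is a Robinson dissimilarity on $X$. Its expected cost is the contribution to $\operatorname{cost}(r')$ of the pairs of copies of distinct points. Hence some choice has cost at most $\operatorname{cost}(r')$. ∎

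### 2.3. Cuts

Let $G=(V,E)$ be a graph. A *bipartition* is a map $\sigma:V\to\{-1,+1\}$. An edge $ij$ is *cut* if $\sigma_i\ne\sigma_j$, and *uncut* otherwise. We write $\operatorname{uncut}(\sigma)$ for the number of uncut edges and $\operatorname{uncut}(G)$ for its minimum over all $\sigma$. Min-UnCut is the problem of finding a bipartition that attains this minimum. We put $\operatorname{maxcut}(G)=|E|-\operatorname{uncut}(G)$.

**Theorem A** (OpenAI [13]). *For every fixed $C>1$, it is NP-hard to approximate Min-UnCut within factor $C$, even on simple unweighted graphs.*

**Theorem B** (Charikar, Makarychev, and Makarychev [4]). *For every $\varepsilon>0$ there are $\gamma>0$ and graphs $G=(V,E)$ with arbitrarily large $m=|V|$ such that:*

1. *$\operatorname{maxcut}(G)\le(\frac12+\varepsilon)|E|$;*
2. *there are probability distributions $\nu_S$ on $\{-1,+1\}^S$, for $S\subseteq V$ with $|S|\le m^\gamma$, which agree under restriction and satisfy $\sum_{ij\in E}\nu_{\{i,j\}}(\sigma_i=\sigma_j)\le\varepsilon|E|$.*

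**Theorem C** (Håstad [10], in a weak form). *There are constants $0<s<c<1$ such that it is NP-hard to distinguish multigraphs with $\operatorname{maxcut}(G)\ge c|E|$ from those with $\operatorname{maxcut}(G)\le s|E|$.*

## 3. Perturbed combs

In this section, $G$ is a simple graph on $\{1,\dots,m\}$ with a nonempty edge set $E$. We fix an integer $q\ge2$ such that $K:=q^p$ is an integer, and we put
$$M=q^{2m},\qquad U=K^{2m}.$$

### 3.1. The space of a graph

**Definition 3.1 (Perturbed comb).** The *perturbed comb* of $G$ has the point set $X=\{x_0,x_1,\dots,x_m\}$. Its multiplicities are
$$w(x_0)=|E|\,U,\qquad w(x_i)=K^{m-i}\quad(1\le i\le m).$$
For $0\le i<j\le m$, its distances are
$$d(x_i,x_j)=\begin{cases}jM+q^{i+j}&\text{if } ij\in E,\\ jM&\text{otherwise.}\end{cases}$$

Without the terms $q^{i+j}$, this is the ultrametric $u(x_i,x_j)=M\max\{i,j\}$, whose dendrogram is a comb. In a compatible order of $u$, the points lie at increasing distances from $x_0$ on each side of $x_0$, and the side of each point is free. The perturbation for an edge $ij$ places $x_i$ farther from $x_j$ than $x_0$ is. This is consistent with such an order only if $x_i$ and $x_j$ are on opposite sides.

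The parameters are chosen so that, for $1\le k\le i<j$,
$$w(x_i)\,w(x_j)\,\big(q^{k+j}\big)^p=U\,K^{-(i-k)}.\tag{3.1}$$
The case $k=i$ says that removing the perturbation of any edge costs exactly $U$. The case $k<i$ says that transferring the same perturbation to a point farther from $x_0$ is much cheaper.

**Lemma 3.2.** *The dissimilarity $d$ is a metric, and $u\le d\le(1+1/q)\,u$.*

*Proof.* Each perturbation is at most $q^{2m-1}=M/q$, which gives the second assertion. Let $i<j<k$. The distances $d(x_i,x_k)$ and $d(x_j,x_k)$ both exceed $d(x_i,x_j)$. They differ by less than $M$, and $M\le d(x_i,x_j)$. The three triangle inequalities follow. ∎

**The running example.** Take $p=1$, $q=2$, $m=3$, and $E=\{12,13\}$. Then $M=U=64$, and the multiplicities of $x_0,x_1,x_2,x_3$ are $128,4,2,1$. The distances from $x_0$ to $x_1,x_2,x_3$ are $64,128,192$. The other distances are $d(x_1,x_2)=136$, $d(x_1,x_3)=208$, and $d(x_2,x_3)=192$.

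### 3.2. From bipartitions to Robinson dissimilarities

For $1\le i<j\le m$, let
$$h_j(i)=\max\big(\{0\}\cup\{q^{k+j}:\ 1\le k\le i,\ kj\in E\}\big).$$
The function $h_j$ is nondecreasing and takes values in $[0,M)$. If $ij\in E$, then $h_j(i)=q^{i+j}$.

Given a bipartition $\sigma$, let $<_\sigma$ be the order obtained by placing $x_0$ at $0$ and each $x_i$ at $\sigma_i\cdot i$ on the real line. Define $r_\sigma(x_0,x_j)=jM$ and, for $1\le i<j$,
$$r_\sigma(x_i,x_j)=\begin{cases}jM&\text{if }\sigma_i=\sigma_j,\\ jM+h_j(i)&\text{if }\sigma_i\ne\sigma_j.\end{cases}$$
Both $r_\sigma(x_i,x_j)$ and the relative order of $x_i$ and $x_j$ depend only on $\sigma_i$ and $\sigma_j$. This will be used in Section 5.1.

**Lemma 3.3.** *The order $<_\sigma$ is compatible with $r_\sigma$.*

*Proof.* Starting from $x_0$ in either direction, we meet points $x_k$ with increasing indices, at distances $kM$.

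Now start from $x_j$ with $j\ge1$. Moving away from $x_0$, we meet points $x_k$ with increasing indices $k>j$, again at distances $kM$. Moving in the other direction, we meet three groups of points in succession:

1. the points $x_i$ with $i<j$ and $\sigma_i=\sigma_j$, followed by $x_0$, all at distance $jM$;
2. the points $x_i$ with $i<j$ and $\sigma_i\ne\sigma_j$, by increasing $i$, at the nondecreasing distances $jM+h_j(i)\in[jM,(j+1)M)$;
3. the points $x_k$ with $k>j$ and $\sigma_k\ne\sigma_j$, by increasing $k$, at distances $kM+h_k(j)\in[kM,(k+1)M)$.

The distances are nondecreasing in every case. ∎

**Lemma 3.4.** *There are numbers $b_{ij}\ge0$, independent of $\sigma$, with $\sum_{i<j} b_{ij}\le U|E|/(K-1)$, such that the contribution of a pair $\{x_i,x_j\}$ to $\operatorname{cost}(r_\sigma)$ is*

- *$0$ if the pair contains $x_0$ or if $ij$ is a cut edge;*
- *$U$ if $ij$ is an uncut edge;*
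- *at most $b_{ij}$ otherwise.*

*Proof.* On pairs containing $x_0$ and on cut edges, $r_\sigma$ coincides with $d$. On an uncut edge $ij$, the error is $q^{i+j}$, and its cost is $U$ by (3.1).

For a non-edge $ij$ with $1\le i<j$, the error is at most $h_j(i)$. Put $b_{ij}=w(x_i)w(x_j)h_j(i)^p$ for these pairs, and $b_{ij}=0$ for all others. If $b_{ij}>0$, then $h_j(i)=q^{k+j}$ for an edge $kj$ with $k<i$, and $b_{ij}=UK^{-(i-k)}$ by (3.1). Charge $b_{ij}$ to this edge. Each edge is charged at most
$$U(K^{-1}+K^{-2}+\cdots)=\frac{U}{K-1}.\qquad∎$$

**The running example.** For $\sigma=(+1,+1,-1)$, the order is $x_3<x_0<x_1<x_2$. In this order,
$$d=\begin{pmatrix}0&192&208&192\\&0&64&128\\&&0&136\\&&&0\end{pmatrix},\qquad r_\sigma=\begin{pmatrix}0&192&208&208\\&0&64&128\\&&0&128\\&&&0\end{pmatrix}.$$
The uncut edge $12$ costs $4\cdot2\cdot8=U$. The cut edge $13$ costs nothing, but it forces the entry of the non-edge $23$ up by $16$. This costs $2\cdot1\cdot16=U/K$.

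### 3.3. From Robinson dissimilarities to bipartitions

**Lemma 3.5.** *From any Robinson dissimilarity $r$ on $X$, one can compute in polynomial time a bipartition $\sigma$ such that*
$$\operatorname{cost}(r)\ge(1-1/q)^p\,U\cdot\operatorname{uncut}(\sigma).$$

*Proof.* Compute an order $<$ compatible with $r$. Set $\sigma_i=+1$ if $x_0<x_i$, and $\sigma_i=-1$ otherwise. If $\operatorname{cost}(r)>|E|U$, the inequality is immediate. So assume that $\operatorname{cost}(r)\le|E|U$. Since $w(x_0)=|E|U$, we have
$$|r(x_0,x_j)-jM|\le1\qquad(1\le j\le m).$$
As $M>2$, the values $r(x_0,x_j)$ are strictly increasing in $j$.

Let $ij$ be an uncut edge with $i<j$. The points $x_i$ and $x_j$ are on the same side of $x_0$. Since $r(x_0,x_i)<r(x_0,x_j)$, the point $x_j$ cannot lie between $x_0$ and $x_i$. Hence $x_i$ lies between $x_0$ and $x_j$, and compatibility gives
$$r(x_i,x_j)\le r(x_0,x_j)\le jM+1 .$$
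Therefore
$$d(x_i,x_j)-r(x_i,x_j)\ge q^{i+j}-1\ge(1-1/q)\,q^{i+j}.$$
By (3.1), this pair contributes at least $(1-1/q)^pU$ to the cost. Summing over the uncut edges proves the lemma. ∎

Lemmas 3.3, 3.4, and 3.5 together give the following estimate.

**Proposition 3.6.** *The perturbed comb of $G$ satisfies*
$$(1-1/q)^p\operatorname{uncut}(G)\ \le\ \frac{\operatorname{opt}(X,d,w)}{U}\ \le\ \operatorname{uncut}(G)+\frac{|E|}{K-1}.$$

## 4. Inapproximability of seriation

### 4.1. Robinson dissimilarities

We can now prove the main result.

**Theorem 4.1.** *Let $p\ge1$ be rational and let $\varepsilon>0$. A polynomial-time $\alpha(n)$-approximation for $\ell_p$-fitting on $n$ points with multiplicities yields a polynomial-time $(1+\varepsilon)\,\alpha(m+1)^p$-approximation for Min-UnCut on graphs with $m$ vertices.*

*Consequently, $\ell_p$-fitting with multiplicities is NP-hard to approximate within any constant factor. This holds even when $d$ is a metric and an ultrametric $u$ with $u\le d\le(1+\varepsilon)u$ is given with the input.*

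*Proof.* Let $G$ be an instance of Min-UnCut. If $G$ is bipartite, we solve it directly. So assume that $\operatorname{uncut}(G)\ge1$.

Write $p=a/b$ with positive integers $a,b$. Take $q=Q^b$, so that $K=Q^a$ is an integer. Here $Q\ge2$ is the least integer for which
$$\frac1q\le\varepsilon\qquad\text{and}\qquad(1-1/q)^{-p}\Big(1+\frac{|E|}{K-1}\Big)\le1+\varepsilon .$$
For fixed $p$ and $\varepsilon$ we have $Q=O(|E|)$. All distances and multiplicities of the perturbed comb are therefore integers with $O(m\log m)$ bits, and the instance is built in polynomial time. It has the stated form by Lemma 3.2.

Let $r$ be an $\alpha$-approximation, where $\alpha=\alpha(m+1)$. By Proposition 3.6 and the inequality $\operatorname{uncut}(G)\ge1$,
$$\operatorname{cost}(r)\le\alpha^p\,U\Big(1+\frac{|E|}{K-1}\Big)\operatorname{uncut}(G).$$
Lemma 3.5 then provides a bipartition $\sigma$ with $\operatorname{uncut}(\sigma)\le(1+\varepsilon)\alpha^p\operatorname{uncut}(G)$. The second assertion follows from Theorem A. ∎

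**Remark 4.2.** The reduction also applies to factors that grow with $n$. A factor $o\big((\log n)^{1/(2p)}\big)$ for fitting would improve on the $O(\sqrt{\log m})$-approximation for Min-UnCut of Agarwal, Charikar, Makarychev, and Makarychev [1].

### 4.2. Pyramids and circular seriation

Call a dissimilarity $r$ *quasi-circular* if there is a circular order in which every ball $\{y:r(x,y)\le\rho\}$ is an arc. Several models of seriation lie between the strictly Robinson dissimilarities and the quasi-circular ones. Examples are the strongly Robinson dissimilarities, which correspond to pyramids [2, 8], and the circular Robinson dissimilarities [11].

**Corollary 4.3.** *Let $\mathcal K$ be a class of quasi-circular dissimilarities that contains every strictly Robinson dissimilarity. For every rational $p\ge1$, it is NP-hard to approximate $\ell_p$-fitting by $\mathcal K$ with multiplicities within any constant factor. Here the optimum is understood as an infimum.*

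*Proof.* Put $T=|E|M$. Add to the perturbed comb a point $x_\infty$ of multiplicity $1$, at distance $(m+1)M+2T$ from every other point. We show that the upper bound of Proposition 3.6 and the conclusion of Lemma 3.5 remain valid for $\mathcal K$. The proof of Theorem 4.1 then applies.

For the upper bound, extend $r_\sigma$ by the exact distances to $x_\infty$, and put $x_\infty$ last in the order. This order is compatible and the cost is unchanged. Now add $\eta>0$ times the difference of the ranks to every entry. The result is strictly Robinson, and its cost tends to $\operatorname{cost}(r_\sigma)$ as $\eta\to0$.

For the converse, let $r\in\mathcal K$. If $\operatorname{cost}(r)>|E|U$, any bipartition will do. Otherwise every entry of $r$ differs from the corresponding entry of $d$ by at most $(|E|U)^{1/p}\le T$. Hence, for $x,y\in X$,
$$r(x,y)<(m+1)M+T\le r(x,x_\infty).$$
The ball with center $x$ and radius $r(x,y)$ thus avoids $x_\infty$. Cut the circular order at $x_\infty$ to obtain a total order on $X$. All these balls are intervals of this order, so the order is compatible with $r|_X$. Lemma 3.5 now applies to $r|_X$, whose cost is at most that of $r$. ∎

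## 5. Unit multiplicities

In this section, $w\equiv1$, and we write $\operatorname{opt}(X,d)$ for the optimum.

### 5.1. Local relaxations

A *local solution of level* $t\ge2$ assigns to every $Y\subseteq X$ with $|Y|\le t$ a finitely supported probability distribution $\mu_Y$. This is a distribution on pairs $(<,r)$, where $r$ is a dissimilarity on $Y$ and $<$ is an order compatible with $r$. The distributions must agree under restriction. The *value* of the local solution is
$$\sum_{\{x,y\}\subseteq X}\mathbb E_{\mu_{\{x,y\}}}\,|d(x,y)-r(x,y)|^p .$$
Let $\operatorname{lp}_t(X,d)$ be the infimum of these values. This is the Sherali–Adams relaxation of the fitting problem, with variables for both the order and the fitted distances. Clearly $\operatorname{lp}_t(X,d)\le\operatorname{opt}(X,d)$.

**Theorem 5.1.** *For every rational $p\ge1$ and every $C>1$, there are $\beta>0$ and dissimilarity spaces $(X,d)$ with arbitrarily large $n=|X|$ such that*
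$$\operatorname{opt}(X,d)>C\cdot\operatorname{lp}_t(X,d)\qquad\text{for all }\ 2\le t\le(\log n)^\beta .$$

*Proof.* Choose constants $\varepsilon>0$ and $q$, with $K=q^p$ an integer, such that
$$(1-1/q)^p\Big(\frac12-\varepsilon\Big)>C\Big(\varepsilon+\frac1{K-1}\Big).$$
Let $G$, $\gamma$, and $(\nu_S)$ be given by Theorem B. Let $(X,d)$ be the expansion of the perturbed comb of $G$. It has $n\le|E|K^{2m}+mK^m=2^{O(m)}$ points. Thus $(\log n)^{\gamma/2}\le m^\gamma$ for large $m$, and we take $\beta=\gamma/2$. By Lemma 2.2 and Proposition 3.6,
$$\operatorname{opt}(X,d)\ge(1-1/q)^p\Big(\frac12-\varepsilon\Big)U|E| .$$

It remains to construct a local solution. Fix an order among the copies of each point. For $Y\subseteq X$ with $|Y|\le m^\gamma$, let $S$ be the set of indices $i\ge1$ such that $Y$ contains a copy of $x_i$. Draw $\sigma$ from $\nu_S$ and extend it arbitrarily to all vertices. Expand $(<_\sigma,r_\sigma)$ as in Lemma 2.2 and restrict it to $Y$. Let $\mu_Y$ be the distribution of the result.

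As noted before Lemma 3.3, the result depends only on $\sigma|_S$. Hence the distributions $\mu_Y$ agree under restriction, because the $\nu_S$ do. They are supported on compatible pairs by Lemma 3.3. By Lemma 3.4, their value is at most
$$U\sum_{ij\in E}\nu_{\{i,j\}}(\sigma_i=\sigma_j)+\frac{U|E|}{K-1}\le\Big(\varepsilon+\frac1{K-1}\Big)U|E| .$$
The choice of $\varepsilon$ and $q$ completes the proof. ∎

### 5.2. Approximation schemes

For NP-hardness with unit multiplicities, we replace the comb by a rigid line of pairs, each of which may be reversed.

**Theorem 5.2.** *For every rational $p\ge1$, there is $\varepsilon_p>0$ such that $\ell_p$-fitting with unit multiplicities is NP-hard to approximate within factor $1+\varepsilon_p$.*

*Proof.* Define
$$c_1=\min_{0\le t\le1}\big((1-t)^p+t^p\big)=2^{1-p},\qquad c_2=\min_{0\le t\le1}\big((1-t)^p+3t^p\big).$$
Both numbers lie in $(0,1]$. The second function equals $2c_1$ at $t=\frac12$ and has a positive derivative there. Hence $c_2<2c_1$.

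Start from a multigraph $G_0$ with $e$ edges, and replace each edge by two internally disjoint paths of length three. The resulting graph $G=(V,E)$ is simple and all its degrees are even. It has $6e$ edges, and $\operatorname{maxcut}(G)=4e+2\operatorname{maxcut}(G_0)$. So the gap of Theorem C persists, with other constants, for such graphs. Write $V=\{1,\dots,m\}$, and orient $G$ so that the in-degree equals the out-degree at every vertex.

Create two points $a_i,b_i$ of *index* $i$ for each vertex $i$. For an arc from $i$ to $j$, *mark* the pair $\{a_i,a_j\}$ if $i<j$, and the pair $\{b_i,b_j\}$ if $i>j$. Put $L=2|E|+2$. Two points of indices $i$ and $j$ are at distance $L|i-j|+1$ if they form a marked pair, and at distance $L|i-j|$ otherwise. We claim that
$$\operatorname{opt}(X,d)=c_1|E|-\Big(c_1-\frac{c_2}2\Big)\operatorname{maxcut}(G).\tag{5.1}$$

Call an order *sorted* if the indices are nondecreasing along it. A sorted order is described by a bipartition $\sigma$, where $\sigma_i=+1$ means $a_i<b_i$. For $i<j$, there are four pairs with indices $i$ and $j$: an outer pair, an inner pair, and two middle pairs. In a compatible dissimilarity, the outer entry is at least each middle entry, and each middle entry is at least the inner entry.

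If one of the four pairs is marked, the least cost of the four entries under these constraints is
$$\begin{cases}0&\text{if the marked pair is the outer pair,}\\ c_1&\text{if it is a middle pair,}\\ c_2&\text{if it is the inner pair.}\end{cases}$$
Indeed, suppose the marked entry is fitted by $L|i-j|+t$. Then respectively zero, one, or three other entries must be at least this large, and it suffices to consider $t\in[0,1]$.

These minima are attained with all four entries in $[L|i-j|,\,L|i-j|+1]$. Keep all entries belonging to no edge unchanged. Since $L>1$, these choices together give a dissimilarity compatible with the sorted order.

By the marking rule, the marked pair of an arc from $i$ to $j$ is:

- outer if $(\sigma_i,\sigma_j)=(+1,-1)$;
- inner if $(\sigma_i,\sigma_j)=(-1,+1)$;
- middle if $\sigma_i=\sigma_j$.

Since the orientation is balanced, exactly half of the cut edges are of each of the first two kinds. Thus, if $\sigma$ cuts $k$ edges, the least cost for the corresponding sorted order is $c_1(|E|-k)+c_2k/2$. This number is at most $|E|$.

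To prove (5.1), it remains to show that unsorted orders do not help. Let $r$ be Robinson with $\operatorname{cost}(r)\le|E|$. Every entry of $r$ is within $|E|$ of the corresponding entry of $d$. As $L>2|E|+1$, a pair with a larger index difference has a strictly larger entry. Suppose that $x<y<z$ in a compatible order, with indices $i,j,k$. Then $|i-k|\ge\max\{|i-j|,|j-k|\}$, so $j$ lies weakly between $i$ and $k$. The sequence of indices is therefore monotone, and the order or its reverse is sorted. This proves (5.1).

The coefficient $c_1-c_2/2$ is a positive constant, and $0<\operatorname{opt}(X,d)\le|E|$. Hence the gap of Theorem C becomes a constant multiplicative gap for $\operatorname{opt}(X,d)$, and therefore also for its $p$-th root. ∎

## 6. Conclusion

For points with multiplicities, we have shown that fitting by Robinson dissimilarities admits no constant-factor approximation in any $\ell_p$-norm with rational $p\ge1$, unless P = NP. The same holds for pyramids and for circular seriation. In the hard instances the underlying hierarchy is evident from the data. The whole difficulty lies in the left–right choices, which exact recognition is free to make arbitrarily.

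Two questions remain open. The first is whether a constant factor is possible for unit multiplicities. Our reduction does not decide this, because the expansion of the comb of an $m$-vertex graph has more than $2^m$ points. All bipartitions of the graph can then be enumerated in time polynomial in the size of the expansion. Theorem 5.1 shows only that such a guarantee cannot be proved against a constant level of the local relaxation. The second question is whether, with multiplicities, the fitting problem is no harder to approximate than Min-UnCut.
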